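\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title{The characteristic Cauchy problem for Dirac fields\\ in Sobolev spaces of all orders}
\author{Claude}
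\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every real $s\ge 0$, the null data on a light-cone that produce a Dirac field of regularity $H^s$. The spacetime is globally hyperbolic, of any dimension $n+1\geq 3$, and the cone may be followed up to the cut locus of its vertex. Apart from a Taylor expansion at the vertex, the condition is that the data, averaged $s$ times along the generators, have $2s$ square-integrable derivatives for an explicit weight. The resulting space does not depend on the metric or on the potential. The critical orders $s=n/2,\,n/2+1,\dots$ are included, and negative orders follow by duality. Past the cut locus this description is false. There, and on general achronal Lipschitz graphs, we prove well-posedness in $L^2$ and give a necessary and sufficient condition for $H^1$ regularity.
\end{abstract}

\tableofcontents

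\section{Introduction}

A Dirac field in the interior of a light-cone is determined by half of its components on the cone. The other half, and then all the transverse derivatives, are obtained by solving transport equations along the generators. Each of these equations costs angular derivatives and is singular at the vertex. The regularity of the field is therefore related to that of its null data in a much less direct way than in the ordinary Cauchy problem.

For wave equations, the finite energy theory is complete. L. H\"ormander \cite{Ho} solved the problem on Lipschitz weakly spacelike hypersurfaces of spatially compact spacetimes, C. B\"ar and R. Tagne Wafo \cite{BW} treated general globally hyperbolic spacetimes, and C. G\'erard and M. Wrochna \cite{GW} used an $H^1$ isomorphism on a cone to construct Hadamard states. At higher regularity, H. M\"uller zum Hagen and H.-J. Seifert \cite{MS} obtained $H^m$ solutions from $H^{2m-1}$ data on two intersecting hypersurfaces. Anisotropic norms of integer order adapted to this loss were developed by M\"uller zum Hagen \cite{Mu} and, with weights at the vertex of a cone, by M. Dossa \cite{Do}. A. Rendall \cite{Re} reduced the smooth problem to an ordinary Cauchy problem. For spinor fields, J. Joudioux \cite{Jo} gave an integral formula in convex domains, and $L^2$ theories are available on particular black hole spacetimes, see for instance \cite{HMN,Mo}.

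The closest earlier work is that of D. H\"afner and J.-P. Nicolas \cite{HN}. In a geodesically convex domain of a four-dimensional spacetime, they proved that the map $\Gamma$ from Cauchy data to null data is an isometry in $L^2$, and an isomorphism from $H^1$ onto a space $\mathcal H_{\mathcal C_0^+}$. That space is defined as a completion, for a norm involving the spin coefficients and the solution operator of the constraints. They pointed out that the optimal spaces for intermediate regularities were unknown. We know of no later determination of these spaces.

We determine all of them. Let $r$ be the affine parameter along the generators, $\omega\in\Sp^{n-1}$ their direction and $y=\log r$. Our main result, Theorem \ref{T2}, states that for every $s\ge0$ the field is in $H^s$ if and only if its null data are the sum of a Taylor expansion at the vertex and of the restriction of a function $F$ with
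\[
\frac{(1-\partial_y^2-\Delta_\omega)^{s}}{(1-\partial_y^2)^{s/2}}\,\big(r^{\frac n2-s}F\big)\in L^2(\d y\,\d\omega).
\]
The expansion has degree at most $s-n/2$. When $s-n/2$ is an integer, its top coefficients are allowed to vary slowly with $y$. For $n=3$ and $s=1$ this identifies $\mathcal H_{\mathcal C_0^+}$ explicitly. We only assume that the cone is smooth away from its vertex, and some such assumption is necessary (Remark \ref{cut}). Without it, Theorem \ref{T1} still gives the $L^2$ theory and an exact $H^1$ criterion. It extends both results of \cite{HN} to cones with caustics.

The use of a trace operator, of two-sided energy estimates and of the differentiated equation comes from \cite{Ho,HN}. We add two ingredients. First, in normal coordinates and a radially parallel frame, the constraints reduce to a single anticommutation identity. Read along the generators, it is a transport equation and gives the sufficiency of our condition. Read on the spheres, it is elliptic and gives the necessity. Second, near the vertex we estimate the field modulo polynomials on each dyadic annulus, so that the critical orders need no separate estimate. Splitting a Sobolev space into a weighted part and a polynomial part is classical in the theory of conical singularities, see \cite{Ko} and, for critical exponents, \cite{CDN}.

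The paper is arranged as follows:
\begin{itemize}
\item section \ref{GeBa} introduces the operators and the energy estimates;
\item section \ref{GeFra} describes the cone, the operator along it and the spaces of data;
\item section \ref{Res} states the two theorems and their consequences;
\item section \ref{Pro} proves the theorems;
\item appendix \ref{AppC} solves the constraints, and appendix \ref{AppS} establishes the properties of the anisotropic spaces.
\end{itemize}

\noindent{\bf Notations.} All coefficients are smooth. Vectors and covectors are identified by the metric, and $\Sp=\Sp^{n-1}$. If $X$ is a space of functions, $X|_U$ is the space of their restrictions to $U$, with the quotient norm. In particular $H^s(B)=H^s(\Sigma)|_B$ for a relatively compact open set $B\subset\Sigma$. The constants in $\lesssim$ and $\simeq$ never depend on the fields or on the dyadic index $j$.

\section{Geometrical background}\label{GeBa}

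\subsection{Global hyperbolicity and Dirac operators}

Let $(M,g)$ be globally hyperbolic, of dimension $n+1\ge3$ and signature $+-\dots-$, and let $\Sigma$ be a smooth spacelike Cauchy hypersurface. By \cite{BS} we can write
\[ M=\R_t\times\Sigma,\qquad g=N^2\d t^2-h_t,\qquad \Sigma=\{t=0\},\]
where every slice is a Cauchy hypersurface.

Let $E$ be a complex vector bundle with a Clifford product, $\gamma(X)^2=g(X,X)$, a non-degenerate Hermitian form $(\cdot,\cdot)$, and a connection $\nabla$ for which both are parallel. We assume that $\gamma(X)$ is symmetric for real $X$, and that $(\gamma(X)\cdot,\cdot)$ is positive definite for future timelike $X$. A \emph{Dirac operator} is
\[ P=\gamma^a\nabla_a+V,\]
where $V$ is any smooth endomorphism of $E$. The massive charged Dirac equation of \cite{HN} is of the form $P\psi=0$ with $V^*=-V$.

We use the standard theory of the Cauchy problem (see \cite{Ba}, and \cite{BW} applied to $P^2$). Compactly supported $H^s$ data on a slice give a unique solution, continuous in $t$ with values in $H^s$, and supports propagate causally. Compactly supported sources have advanced and retarded solutions. A distribution solution that vanishes for all large $t$, or for all large $-t$, is zero.

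Fix vector fields $X_1,\dots,X_m$ spanning $TM$ and put $\nabla_i=\nabla_{X_i}$. Then
\begin{equation}\label{comm}
[P,\nabla_i]=\sum_{j=1}^m b_{ij}\nabla_j+b_{i0}
\end{equation}
with smooth coefficients. If $P\psi=0$, the section $(\psi,\nabla_1\psi,\dots,\nabla_m\psi)$ is thus annihilated by a Dirac operator $P^{(1)}$ on $E^{m+1}$, the \emph{prolongation} of $P$. It is to have this stability that we allow an arbitrary $V$.

\subsection{Achronal graphs and energy estimates}

Let $\varphi:\Sigma\to(-\infty,0]$ be a compactly supported Lipschitz function whose graph $\hat S$ is achronal. Then $\{\pm(t-\varphi)>0\}=I^\pm(\hat S)$, and the conormal $\nu=\d t-\d\varphi$ is future causal almost everywhere. Put
\[ B=\{\varphi<0\}\subset\Sigma,\qquad S=\hat S\cap\{t<0\},\qquad D=\{\varphi<t<0\}.\]
The main example is $\hat S=\partial\big(J^+(p_0)\cup J^+(\Sigma)\big)$ with $t(p_0)<0$. Then $S=\partial J^+(p_0)\cap\{t<0\}$ is the light-cone of $p_0$, whatever its caustics, and $\nu$ is null almost everywhere on $S$.

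Parallel transport along $\partial_t$ identifies sections over $\hat S$ with sections over $\Sigma$. This defines $H^1(\hat S)$ and $H^1(S)\simeq H^1(B)$. With $\d\mu=\partial_t\lrcorner\,\mathrm{dVol}$, we set
\[
\|\psi\|^2_{L^2(B)}=\int_B(\gamma(\d t)\psi,\psi)\,\d\mu,\qquad
\|\Phi\|^2_{L^2_\nu(S)}=\int_S(\gamma(\nu)\Phi,\Phi)\,\d\mu .
\]
The Hilbert space $L^2_\nu(S)$ consists of the classes $[\Phi]$ of measurable sections of finite norm, modulo those with $\gamma(\nu)\Phi=0$. Smooth sections are dense in it.

For $\Phi\in H^1(\hat S)$, let $\tilde\Phi$ be its extension parallel along $\partial_t$. The first derivatives of $\tilde\Phi$ are smooth in $t$ with values in $L^2_{\rm loc}$, so they can be restricted to $\hat S$. We define $P_S\Phi=(P\tilde\Phi)|_{\hat S}$. For smooth $\psi$,
\begin{equation}\label{split}
P\psi=\gamma(\nu)\nabla_t\psi+P_S(\psi|_{\hat S})\quad\text{a.e. on }\hat S .
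\end{equation}

\begin{lemma}\label{energy}
For smooth $\psi$,
\begin{equation}\label{E1}
\|\psi\|_{L^2_\nu(S)}+\|P\psi\|_{L^2(D)}\simeq\|\psi\|_{L^2(B)}+\|P\psi\|_{L^2(D)},
\end{equation}
and both sides control $\|\psi\|_{L^2(D)}$. If $P\psi=0$ and $V^*=-V$, then $\|\psi\|_{L^2_\nu(S)}=\|\psi\|_{L^2(B)}$. For smooth solutions with Cauchy data supported in a fixed compact set,
\begin{equation}\label{E2}
\|\psi\|_{H^1(\hat S)}\lesssim\|\psi\|_{H^1(\Sigma)} .
\end{equation}
\end{lemma}

\begin{proof}
Integrate $\nabla_a(\gamma^a\psi,\psi)=2\,\mathrm{Re}(P\psi-V\psi,\psi)$ over $D\cap\{t<\tau\}$ and over $D\cap\{t>\tau\}$. The flux through $S$ is non-negative, so Gronwall's lemma gives the first assertions. Estimate \eqref{E2} is H\"ormander's estimate \cite{Ho} for the wave equation $P^2\psi=0$. Indeed, the flux density of the wave energy through $\hat S$ is
\[ |\nabla_x\psi+\d\varphi\otimes\nabla_t\psi|_h^2+(N^{-2}-|\d\varphi|_h^2)\,|\nabla_t\psi|^2 .\]
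The second term is non-negative and the first is the square of the tangential derivative.
\end{proof}

By \eqref{E1}, the map $\psi|_B\mapsto[\psi|_S]$ on smooth solutions extends to the \emph{trace operator}
\[\Gamma:L^2(B)\to L^2_\nu(S),\]
which is injective with closed range. Let $Y$ be the indicator function of $\{t>\varphi\}$ and $\delta=\delta(t-\varphi)$, so that $\d Y=\nu\delta$. By density, an $L^2$ solution with trace $f$ satisfies
\begin{equation}\label{weak}
P(Y\psi)=\gamma(\nu)f\,\delta .
\end{equation}
The characteristic Cauchy problem consists in solving \eqref{weak} in $\{t<0\}$ for $\psi\in L^2(D)$. It has at most one solution, since $Y\psi$ vanishes for large $-t$.

\section{Geometrical framework}\label{GeFra}

\subsection{Regular cones and null data}

Let $S$ be the light-cone of $p_0$. An orthonormal frame $e_0,\dots,e_n$ at $p_0$, with $e_0$ future timelike, gives coordinates $x=(x^0,x')$ on $T_{p_0}M$. Put $r=|x'|$, $\omega=x'/r$, $u=x^0-r$ and $\ell_\omega=e_0+\omega$.

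\begin{definition}\label{regular}
The cone is \emph{regular} if there are a smooth function $R>0$ on $\Sp$ and $\epsilon>0$ with the following properties. Put
\[ C=\{r\ell_\omega:\ 0\le r<R(\omega)\},\qquad C_\epsilon=\{r\ell_\omega:\ 0\le r<R(\omega)+\epsilon\}.\]
Then $\exp_{p_0}$ is a diffeomorphism on a neighbourhood of $\overline{C_\epsilon}$, maps $\overline{C_\epsilon}$ into $\partial J^+(p_0)$, and maps $C$ onto $S$.
\end{definition}

In other words, no generator reaches its cut point on or before $\Sigma$. The interior of the cone need not lie in a normal neighbourhood. The setting of \cite{HN} is a special case, because a compact acausal spacelike hypersurface with boundary is part of a spacelike Cauchy hypersurface \cite{BS}.

For a regular cone, $B$ has smooth boundary. We identify $S$ with $C$. The parametrizations of the cone by $B$ and by $x'$ are bi-Lipschitz equivalent, so $H^1(S)$ is the ordinary Sobolev space $H^1(C)$ in the variable $x'$. After multiplying $g$ by a constant, we may assume $R>e^2$.

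We trivialize $E$ by parallel transport along the radial geodesics, so that sections take their values in $E_0=E_{p_0}$. Let $\gamma_a=\gamma(e_a)$, and give $E_0$ the scalar product $(\gamma_0\cdot,\cdot)$. Put
\[ L=\gamma(\ell_\omega),\qquad \Pi=\tfrac12\gamma_0L=\tfrac12\big(1+\gamma_0\gamma(\omega)\big).\]
Then $L^2=0$, $L=2\gamma_0\Pi$, and $\Pi$ is an orthogonal projection of half rank, depending only on $\omega$.

By the Gauss lemma, on the cone the gradient of $u$ is the velocity of the generators. This is a parallel vector, so $\gamma(\d u)=L$ there. Moreover $\nu$ is a multiple of $\d u$ by a positive factor bounded above and below. We can therefore identify the class $[\Phi]$ with $\Pi\Phi$, and
\[\Gamma\psi=\Pi\psi|_C,\qquad L^2_\nu(S)\simeq\{f\in L^2(C,r^{n-1}\d r\,\d\omega;E_0):\ \Pi f=f\}.\]
In dimension four, $\Pi\psi$ carries the same information as the pair $(\Psi_1,\Psi_4)$ of \cite{HN}.

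\subsection{The Dirac operator along the cone}

In our trivialization $P=\gamma^a(x)\partial_a+W(x)$, with smooth matrix coefficients. Using coordinates $(u,r,\omega^A)$, we have on the cone
\begin{equation}\label{PD}
P=L\,\partial_0+\cD,\qquad \cD=\gamma(\d r)\partial_r+\cA+W,\qquad \cA=\gamma(\d\omega^A)\partial_A ,
\end{equation}
where $\partial_r$ and $\partial_A$ are tangent to the cone. The relations $g(\d u,\d r)=1$ and $g(\d u,\d\omega^A)=0$ give
\begin{equation}\label{anti}
L\gamma(\d r)+\gamma(\d r)L=2,\qquad L\gamma(\d\omega^A)+\gamma(\d\omega^A)L=0 .
\end{equation}
A non-zero covector $\eta_A\d\omega^A$ is orthogonal to the null covector $\d u$ and independent of it, so it is spacelike. Hence $\cA$ is elliptic on the spheres $r=\mathrm{const}$. The coefficients of $r\cD$, written in terms of $r\partial_r$ and $\partial_A$, are smooth in $(r,\omega)$ up to $r=0$.

\begin{lemma}\label{K}
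The operator $\cK=L\cD+\cD L$ commutes with $L$, and
\[ \cK=2\partial_r+\frac{n-1}{r}+Q(r,\omega),\]
where the matrix $Q$ is smooth up to $r=0$.
\end{lemma}

\begin{proof}
Since $L^2=0$, both $L\cK$ and $\cK L$ equal $L\cD L$. By \eqref{anti} and $\partial_rL=0$,
\[\cK=2\partial_r+\gamma(\d\omega^A)(\partial_AL)+LW+WL .\]
The second term is $r^{-1}\sum_{i,j\ge1}(\delta_{ij}-\omega_i\omega_j)\gamma^i(x)\gamma_j$. At $x=0$ we have $\gamma^i=-\gamma_i$, and the sum equals $n-1$.
\end{proof}

\subsection{Function spaces on the cone}

The variable $y=\log r$ identifies the Minkowski cone without its vertex with the cylinder $\R\times\Sp$. For $a,b\in\R$, let $H^{a,b}$ be the space of $E_0$-valued distributions on the cylinder with finite norm
\[\|F\|_{a,b}=\big\|(1-\partial_y^2-\Delta_\omega)^{a/2}(1-\partial_y^2)^{b/2}F\big\|_{L^2(\d y\,\d\omega)} .\]
The Laplacian of the round sphere acts componentwise. For $s\ge0$ we have $H^{2s,0}\subset H^{2s,-s}\subset H^{s,0}$. We put
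\[\cW^s=r^{s-n/2}H^{2s,-s},\qquad \cZ^s=\{f\in\cW^s|_C:\ \Pi f=f\}.\]
In particular $\cZ^0=L^2_\nu(S)$.

For an integer $d\ge0$, let $\cT_d$ be the finite-dimensional space of functions $\Pi\,p(r\ell_\omega)$, where $p$ is an $E_0$-valued homogeneous polynomial of degree $d$ on $T_{p_0}M$. We fix a norm $|\cdot|$ on it.

\begin{definition}\label{X}
Let $s\ge0$ and $\sigma=s-n/2$. If $\sigma\notin\{0,1,2,\dots\}$, we set
\[\cX^s=\cZ^s\oplus\bigoplus_{0\le d<\sigma}\cT_d .\]
If $\sigma\in\{0,1,2,\dots\}$, we set
\[\cX^s=\cZ^s+\bigoplus_{0\le d<\sigma}\cT_d+\cL^s .\]
Here $\cL^s$ consists of the functions $(r,\omega)\mapsto a(\log r)(r,\omega)$ on $C$, where $a:\R\to\cT_\sigma$ satisfies $|a(0)|+\|a'\|_{H^{s-1}(\R)}<\infty$. The norm of $f\in\cX^s$ is the infimum, over its decompositions, of the sum of the norms of the pieces.
\end{definition}

These are Banach spaces, continuously embedded in $\cZ^0$. They involve only the Clifford module $E_0$ and the function $R$ which says where the cone stops.

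\begin{remark}\label{average}
For $s>0$, consider the average along the generators
\[ I_sf(r,\omega)=\int_0^1\big(\log\tfrac1\rho\big)^{s-1}f(\rho r,\omega)\,\rho^{n-1}\d\rho .\]
It is a constant multiple of $(\partial_y+n)^{-s}$, which is an isomorphism from $\cW^s$ onto $r^{s-n/2}H^{2s,0}$. This operator and its inverse are convolutions in $y$ with kernels supported in $y\ge0$, so they pass to restrictions to $C$. Hence $f\in\cZ^0$ lies in $\cZ^s$ if and only if $r^{n/2-s}I_sf$ lies in the ordinary Sobolev space $H^{2s}$ of the half-cylinder $\{y<\log R(\omega)\}$.
\end{remark}

Finally, we fix $\chi\in C_0^\infty((-1,1))$ such that the functions $\chi_j(y)=\chi(y+j)$, $j\in\Z$, form a partition of unity. We put $\theta_j=\sum_{i\ge j}\chi_i$. Thus $\chi_j$ localizes to $r\simeq e^{-j}$ and $\theta_j$ to $r\lesssim e^{-j}$.

\section{Results}\label{Res}

\subsection{The $L^2$ and $H^1$ settings on a rough hypersurface}

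\begin{theorem}\label{T1}
Let $S$ be any achronal graph as in section \ref{GeBa}.
\begin{enumerate}
\item $\Gamma$ is an isomorphism from $L^2(B)$ onto $L^2_\nu(S)$. It is unitary if $V^*=-V$.
\item We have $\Gamma^{-1}f\in H^1(B)$ if and only if there are $\Phi\in H^1(S)$ and $\Phi'\in L^2_\nu(S)$ such that
\begin{equation}\label{crit}
[\Phi]=f,\qquad \gamma(\nu)\Phi'+P_S\Phi=0 .
\end{equation}
In that case $\Phi$ is the trace of the solution on $S$.
\item If $\nu$ is null almost everywhere on $S$, then $\psi|_B\mapsto\psi|_S$ is an isomorphism from $H^1(B)$ onto $\{\Phi\in H^1(S):\ \gamma(\nu)P_S\Phi=0\}$.
\end{enumerate}
\end{theorem}

All three parts apply to the light-cone of any point in the past of $\Sigma$. If $B$ is a Lipschitz domain, every integer order can be tested by applying the theorem to successive prolongations of $P$.

\subsection{Constraint equations on the cone}

From now on $S$ is a regular cone. By \eqref{split} and \eqref{PD}, the constraint $\gamma(\nu)P_S\Phi=0$ reads $L\cD\Phi=0$. The next two propositions are proved in appendix \ref{AppC}.

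\begin{proposition}\label{constraint}
Let $k\ge1$ be an integer and $f\in\cZ^k$. There is $\Phi\in (r^{k-n/2}H^{2k-1,1-k})|_C$, of norm $\lesssim\|f\|_{\cZ^k}$, such that $\Pi\Phi=f$ and $L\cD\Phi=0$. It belongs to $H^1(C)$.
\end{proposition}

\begin{proposition}\label{formal}
Let $\phi:T_{p_0}M\to E_0$ be smooth and let $K$ be a positive integer. There is a smooth solution of $P\psi=0$ on $M$, with compactly supported Cauchy data, such that $\Pi\psi-\Pi\phi=O(r^K)$ on $C$.
\end{proposition}

\subsection{The $H^s$ setting}

\begin{theorem}\label{T2}
For every regular cone, every Dirac operator and every real $s\ge0$, the trace operator $\Gamma$ is an isomorphism from $H^s(B)$ onto $\cX^s$.
\end{theorem}

For $n=3$ we have $\cX^1=\cZ^1$. Since $\mathcal H_{\mathcal C_0^+}=\Gamma H^1(B)$ by \cite{HN}, Remark \ref{average} shows that, up to the change of frame, $\mathcal H_{\mathcal C_0^+}$ is the space of $f\in\cZ^0$ such that
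\[ r^{-5/2}\int_0^r f(\rho,\omega)\,\rho^2\,\d\rho\ \in\ H^2\big(\{y<\log R(\omega)\},\ \d y\,\d\omega\big).\]

The negative orders follow by duality. For $s>0$, let $\cX^{-s}\supset\cZ^0$ be the antidual of $\cX^s$ for the scalar product of $L^2_\nu(S)$. If $s<n/2$, it is the space of $f=\Pi f\in r^{-s-n/2}H^{-2s,s}$ supported in $\{r\le R\}$.

\begin{corollary}
For $s>0$, $\Gamma$ extends to an isomorphism from the space of elements of $H^{-s}(\Sigma)$ supported in $\overline B$ onto $\cX^{-s}$.
\end{corollary}

\begin{proof}
Let $\Gamma^\dagger$ be the trace operator of $P^\dagger=\gamma^a\nabla_a-V^*$. If $P\psi=0$ and $P^\dagger\xi=0$, the current $(\gamma^a\psi,\xi)$ is divergence free. So $\Gamma$ is the inverse of the adjoint of $\Gamma^\dagger$. Now apply Theorem \ref{T2} to $P^\dagger$.
\end{proof}

\begin{corollary}
For data $f$ supported in $\{|y|\le1\}$ and $s\geq0$,
\[\|f\|_{H^s(C)}\lesssim\|\Gamma^{-1}f\|_{H^s(B)}\lesssim\|f\|_{H^{2s}(C)} .\]
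The exponent on the left cannot be raised and the one on the right cannot be lowered.
\end{corollary}

\begin{proof}
Multiplying a decomposition of $f$ by a cut-off shows that $\|f\|_{\cX^s}\simeq\|f\|_{2s,-s}$, which gives the estimates. Fix $e\in E_0\setminus\{0\}$. For $f=\chi(y)e^{i\lambda y}\Pi e$ with $\lambda\to\infty$, we have $\|f\|_{2s,-s}\simeq\lambda^s$ and $\|f\|_{H^a}\simeq\lambda^a$. Next take $f=\chi(y)\Pi\,Y_l\,e$, where $Y_l$ is a spherical harmonic of degree $l\to\infty$. As $\Pi$ is affine in $\omega$, only the degrees $l-1,l,l+1$ occur in $f$. Hence $\|f\|_{2s,-s}\simeq l^{2s}\|f\|_{L^2}$ and $\|f\|_{H^a}\simeq l^a\|f\|_{L^2}$.
\end{proof}

\begin{remark}\label{cut}
Theorem \ref{T2} fails past the cut locus. Take $V=0$ on the flat spacetime $\R\times\R^{n-1}\times(\R/2\Z)$, with $t(p_0)=-2$. Then $S$ is the part $\{r<2,\ |x^n|\le1\}$ of the Minkowski cone, with the two faces $x^n=\pm1$ glued along a seam. Let $f=\Pi f$ be smooth on the Minkowski cone, zero for $x^n<1/2$, and not identically zero on the seam. On the Minkowski cone, $f$ belongs to every $\cX^s$. Suppose that the solution were in $H^1$, with trace $\Phi\in H^1(S)$. On $\{x^n<0\}$ we would have $\cK\Phi=0$, so $\Phi=r^{-(n-1)/2}c(\omega)$, and $c=0$ since $\Phi\in H^1$. Then $\Phi$, and hence $f$, would vanish on the seam, a contradiction.
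\end{remark}

\section{Proofs of the main results}\label{Pro}

\subsection{Proof of Theorem \ref{T1}}

\noindent{\bf Part 1.} By Lemma \ref{energy}, it suffices to show that the range of $\Gamma$ contains $[\xi|_S]$ for every $\xi\in C_0^\infty(M)$. Since $\hat S$ is closed and has measure zero, $P\xi$ is the $L^2$ limit of test sections $\eta_i$ supported in a fixed compact set and away from $\hat S$. Let $\xi_i$ be the advanced solution of $P\xi_i=\eta_i$. The usual energy estimate and \eqref{E1} give $[\xi_i|_S]\to[\xi|_S]$.

Write $\eta_i=\eta_i^++\eta_i^-$, with $\eta_i^\pm$ supported in $I^\pm(\hat S)$. The advanced solution for $\eta_i^-$ and the retarded solution for $\eta_i^+$ vanish on $\hat S$. The advanced and retarded solutions for $\eta_i^+$ differ by a smooth solution of the homogeneous equation. Hence $[\xi_i|_S]$ lies in the range of $\Gamma$, which is closed.

\medskip
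\noindent{\bf Part 2.} For a smooth solution, $\Phi=\psi|_S$ and $\Phi'=[\nabla_t\psi|_S]$ satisfy \eqref{crit}, by \eqref{split}. Their norms are controlled by $\|\psi\|_{H^1(\Sigma)}$, by \eqref{E2} and by \eqref{E1} for $P^{(1)}$. Necessity follows by density.

Conversely, assume \eqref{crit}. Extend $\Phi$ to a compactly supported element of $H^1(\hat S)$. Almost everywhere on $\hat S\setminus S$ we have $\nu=\d t$, and there we define $\Phi'$ by the second equation in \eqref{crit}. Put
\[\Phi_i=\nabla_i\tilde\Phi|_{\hat S}+\nu(X_i)\Phi' .\]
By part 1, $P^{(1)}$ has an $L^2$ solution $(\psi,\psi_1,\dots,\psi_m)$ on $M$ whose trace on $\hat S$ is the class of $(\Phi,\Phi_1,\dots,\Phi_m)$. Outside $B$, these data are simply Cauchy data. We show that $\psi_i=\nabla_i\psi$. Set
\[ w=Y(\psi-\tilde\Phi),\qquad z_i=\nabla_iw-Y(\psi_i-\nabla_i\tilde\Phi).\]
By \eqref{weak} we have $Pw=-YP\tilde\Phi$. Using \eqref{comm}, we obtain
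\begin{align*}
P\nabla_iw&=-\nabla_i(YP\tilde\Phi)+\textstyle\sum_jb_{ij}\nabla_jw+b_{i0}w,\\
P(Y\psi_i)&=Y\big(\textstyle\sum_jb_{ij}\psi_j+b_{i0}\psi\big)+\gamma(\nu)\Phi_i\,\delta,\\
P(Y\nabla_i\tilde\Phi)&=\nabla_i(YP\tilde\Phi)+Y\big(\textstyle\sum_jb_{ij}\nabla_j\tilde\Phi+b_{i0}\tilde\Phi\big)+\big(\gamma(\nu)\nabla_i\tilde\Phi-\nu(X_i)P_S\Phi\big)\delta .
\end{align*}
The last identity is the Leibniz rule when $\tilde\Phi$ is smooth, and it extends to $\Phi\in H^1$ by density. Combining the three identities gives
\[ Pz_i-\sum_jb_{ij}z_j=-\nu(X_i)\big(\gamma(\nu)\Phi'+P_S\Phi\big)\delta=0 .\]
The $z_i$ vanish for large $-t$, hence everywhere. In particular $\nabla_i\psi-\psi_i=0$ for $t>0$. These differences solve the same system as the $z_i$, so they vanish on $M$. Therefore $\psi$ is continuous in $t$ with values in $H^1$. Finally, $z_i=0$ shows that $w\in H^1_{\rm loc}(M)$, so the trace of $\psi-\tilde\Phi$ on $\hat S$ is zero.

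\medskip
\noindent{\bf Part 3.} Let $\nu$ be null. Then \eqref{crit} implies $\gamma(\nu)P_S\Phi=0$. Conversely, if this constraint holds, $\Phi'=-\frac12N^2\gamma(\d t)P_S\Phi$ satisfies the second equation in \eqref{crit}, because $g(\nu,\d t)=N^{-2}$. The trace on $S$ depends only on $\psi|_D$, hence only on $\psi|_B$. By \eqref{E2} and parts 1 and 2, it is a bounded bijection onto a closed subspace of $H^1(S)$. \qed

\subsection{Proof of Theorem \ref{T2}: from the data to the solution}

We prove that $\Gamma^{-1}:\cX^s\to H^s(B)$ is bounded, one summand of $\cX^s$ at a time.

\medskip
\noindent{\bf Step 1. The weighted part.} We show by induction on the integer $k$, for all Dirac operators at once, that $\Gamma^{-1}:\cZ^k\to H^k(B)$ is bounded. The case $k=0$ is part 1 of Theorem \ref{T1}.

Let $k\ge1$ and $f\in\cZ^k$, and let $\Phi$ be given by Proposition \ref{constraint}. By Theorem \ref{T1}, the solution $\psi$ is in $H^1$ and has trace $\Phi$. On the cone, $X_i$ is the sum of $\d u(X_i)\partial_0$ and of a tangent vector field, and $L\partial_0\psi=-\cD\Phi$ by \eqref{PD}. Thus
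\[\Pi\nabla_i\psi|_C=r^{-1}D_i\Phi ,\]
where $D_i$ is a first order operator in $\partial_y,\partial_A$ with coefficients smooth in $(r,\omega)$ up to $r=0$. This identity holds for smooth solutions, hence for $H^1$ solutions by density. By Lemma \ref{spaces}, its right-hand side belongs to
\[ (r^{k-1-n/2}H^{2k-2,1-k})|_C=\cW^{k-1}|_C .\]
Since also $\cZ^k\subset\cZ^{k-1}$, the induction hypothesis applies to $P^{(1)}$. It bounds $\psi$ and all the $\nabla_i\psi$ in $H^{k-1}(B)$ by $\|f\|_{\cZ^k}$. As $B$ has smooth boundary, this bounds $\psi$ in $H^k(B)$.

We now interpolate the map $F\mapsto\Gamma^{-1}(\Pi F|_C)$ from $\cW^k$ to $H^k(B)$, using Lemma \ref{spaces}. It follows that $\Gamma^{-1}:\cZ^s\to H^s(B)$ is bounded for all $s\ge0$.

\medskip
\noindent{\bf Step 2. The polynomial part.} Let $\tau\in\cT_d$ and let $k$ be an integer. By Proposition \ref{formal} with $K>k$, there is a smooth solution $\psi$ with $\Gamma\psi-\tau=O(r^K)$. This difference is smooth in $(r,\omega)$ up to $r=0$, so all its derivatives in $(y,\omega)$ are $O(r^K)$, and it belongs to $\cZ^k$. By step 1, $\Gamma^{-1}\tau\in H^k(B)$ for every $k$.

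\medskip
\noindent{\bf Step 3. The critical part.} Suppose that $\sigma=s-n/2$ is a non-negative integer, so that $s\ge1$. Fix an integer $k>s$. For $\tau\in\cT_\sigma$ and $j\ge0$, we claim that
\begin{equation}\label{atom}
\|\Gamma^{-1}(\theta_j\tau)\|_{L^2(B)}\lesssim e^{-js}|\tau|,\qquad
\|\Gamma^{-1}(\theta_j\tau)\|_{H^k(B)}\lesssim e^{j(k-s)}|\tau| .
\end{equation}
The first bound holds because $\theta_j\tau$ is $O(r^\sigma|\tau|)$ and supported in $r\le e^{1-j}$. For the second, write $\theta_j\tau=\tau-\sum_{i<j}\chi_i\tau$. Step 2 applies to $\tau$. Step 1 applies to the sum, since $\|\chi_i\tau\|_{\cZ^k}\lesssim e^{i(k-s)}|\tau|$.

We have $H^s(B)=(L^2(B),H^k(B))_{s/k,2}$. By the $J$-method of real interpolation \cite[Chapter 3]{BL}, \eqref{atom} implies, for $\tau_j\in\cT_\sigma$,
\begin{equation}\label{sumatom}
\Big\|\Gamma^{-1}\sum_{j\ge0}\theta_j\tau_j\Big\|^2_{H^s(B)}\lesssim\sum_{j\geq0}|\tau_j|^2 .
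\end{equation}

Now let $a$ define an element of $\cL^s$, and put $\tilde a=\sum_{j\in\Z}\chi_j\,a(-j)$. We have
\[\sum_j|a(-j)-a(1-j)|^2\le\|a'\|^2_{L^2},\]
so all derivatives of $\tilde a$ of positive order are in $L^2(\R)$. Also $\|a-\tilde a\|_{L^2}\lesssim\|a'\|_{L^2}$. Hence $a-\tilde a\in H^s(\R;\cT_\sigma)$. This gives an element of $\cZ^s$, because $H^s(\R)\otimes C^\infty(\Sp)\subset H^{2s,-s}$. Finally,
\[\tilde a=\sum_{j<0}\chi_j\,a(-j)+\theta_0\,a(0)+\sum_{j\ge1}\theta_j\big(a(-j)-a(1-j)\big).\]
On $C$ the first sum has finitely many non-zero terms and belongs to $\cZ^s$. The other terms are covered by \eqref{sumatom}. Thus $\Gamma^{-1}$ is bounded from $\cL^s$ to $H^s(B)$.

\subsection{Proof of Theorem \ref{T2}: from the solution to the data}

It remains to prove that $\Gamma:H^s(B)\to\cX^s$ is bounded. Fix an integer $k>s$. We extend the Cauchy data from $B$ to $\Sigma$, with support in a fixed compact set, and put $f=\Pi\psi$ on $C_\epsilon$. Apply Lemma \ref{energy} to $P$ and to its prolongations, with $\Sigma$ replaced by a slice in the future of $\overline{C_\epsilon}$. For smooth solutions this gives
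\begin{equation}\label{jets}
\|f\|_{L^2(C_\epsilon)}\lesssim\|\psi\|_{L^2(\Sigma)},\qquad
\sum_{|\alpha|<k}\|\partial^\alpha\psi\|_{H^1(C_\epsilon)}\lesssim\|\psi\|_{H^k(\Sigma)} .
\end{equation}
Here and below, $\partial^\alpha$ denotes derivatives in all the variables $x^0,\dots,x^n$, taken before restriction to the cone.

\medskip
\noindent{\bf Step 1. A local estimate.} Let $A$ be the annulus $\{|y|<2\}$ of the cone, and let
\[P_\rho=\gamma^a(\rho x)\partial_a+\rho W(\rho x),\qquad 0<\rho\le1 .\]

\begin{lemma}\label{local}
Let $U$ be an open subset of the cone, relatively compact in $C_\epsilon\setminus\{0\}$, and let $\beta\in C_0^\infty(U)$. For every $\phi$ smooth on a spacetime neighbourhood of $\overline U$,
\[\|\beta\,\Pi\phi\|_{2k,-k}\lesssim\sum_{|\alpha|<k}\|\partial^\alpha\phi\|_{H^1(U)}+\sum_{|\alpha|\le3k}\sup_U|\partial^\alpha P\phi| .\]
For $U=A$, the same estimate holds for $P_\rho$, uniformly in $\rho$.
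\end{lemma}

\begin{proof}
In this proof every norm $\|\cdot\|_{a,b}$ contains a cut-off in $C_0^\infty(U)$. In each inequality, the cut-off on the right equals $1$ near the support of the one on the left. For integers $a\ge1$ and $b$, we claim that
\begin{align}
\|L\phi\|_{a+1,b-1}&\lesssim\|\phi\|_{a,b}+\|P\phi\|_{a,b},\label{R1}\\
\|\phi\|_{a+1,b}&\lesssim\|\phi\|_{a,b}+\sum_{c=0}^n\|L\partial_c\phi\|_{a,b}+\|P\phi\|_{a,b}.\label{R2}
\end{align}

For \eqref{R1}, put $h=L\phi$. By \eqref{PD} we have $L\cD\phi=LP\phi$, so the definition of $\cK$ gives
\[\cA h=\cK\phi-LP\phi-\gamma(\d r)\partial_rh-Wh .\]
By Lemma \ref{K}, the right-hand side contains no angular derivative of $\phi$, except through $P\phi$. So $\cA h$, $\partial_yh$ and $h$ are controlled in $H^{a,b-1}$ by the right-hand side of \eqref{R1}. Lemma \ref{elliptic} gives \eqref{R1}.

For \eqref{R2}, relations \eqref{PD} and \eqref{anti} give
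\begin{align*}
2\partial_r\phi&=LP\phi+\gamma(\d r)L\partial_r\phi+\gamma(\d\omega^A)L\partial_A\phi-LW\phi,\\
\cA\phi&=P\phi-L\partial_0\phi-\gamma(\d r)\partial_r\phi-W\phi .
\end{align*}
The tangential derivatives $\partial_r,\partial_A$ are combinations of the $\partial_c$ with scalar coefficients. Hence $\partial_y\phi$, and then $\cA\phi$, are controlled in $H^{a,b}$ by the right-hand side of \eqref{R2}. We conclude again by Lemma \ref{elliptic}.

For each $q$, the jet $(\partial^\alpha\phi)_{|\alpha|\le q}$ solves a system with the same principal part as $P$, acting diagonally, and with source $(\partial^\alpha P\phi)_{|\alpha|\le q}$. So \eqref{R1} and \eqref{R2} apply to jets. Let $J$ be the last sum in the statement, and put
\[ N_i=\sum_{|\alpha|\le k-1-i}\|\partial^\alpha\phi\|_{2i+1,-i},\qquad 0\le i\le k-1 .\]
Let $i\le k-2$. By \eqref{R1},
\[\|L\partial^\alpha\phi\|_{2i+2,-i-1}\lesssim N_i+J\qquad\text{for }|\alpha|\le k-1-i .\]
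By part 1 of Lemma \ref{spaces}, $\|\partial^\alpha\phi\|_{2i+2,-i}\lesssim N_i$ for $|\alpha|\le k-2-i$. Then \eqref{R2}, with $(a,b)=(2i+2,-i-1)$, gives $N_{i+1}\lesssim N_i+J$. A last application of \eqref{R1} gives
\[\|L\phi\|_{2k,-k}\lesssim N_{k-1}+J\lesssim N_0+J ,\]
which is the estimate. The family $P_\rho$ extends smoothly to $\rho\in[0,1]$, satisfies \eqref{PD} and \eqref{anti}, and has an elliptic angular part for every $\rho\in[0,1]$. The constants are therefore uniform.
\end{proof}

\noindent{\bf Step 2. Polynomial approximation at each scale.} Let $\psi$ be a smooth solution. For $j\ge0$, put $\rho=e^{-j}$ and
\[\varepsilon_j=\sum_{|\alpha|<k}\|\partial^\alpha\psi\|_{H^1(\rho A)} .\]
The annuli $\rho A$ have bounded overlap, so $\sum_j\varepsilon_j^2\lesssim\|\psi\|^2_{H^k(\Sigma)}$ by \eqref{jets}.

Let $p_j$ be the polynomial of degree $<k$ on $T_{p_0}M$ such that $\partial^\alpha(\psi-p_j)$ has mean zero on $\rho A$, for the measure $\d x'$, whenever $|\alpha|<k$. Its derivatives at $0$ solve a triangular system with unit diagonal and bounded entries. The right-hand sides are the means of the $\partial^\alpha\psi$. Hence the coefficients of $p_j$ are $O(\rho^{-n/2}\varepsilon_j)$.

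Put $v(x)=(\psi-p_j)(\rho x)$ and $\kappa_j=\rho^{k-n/2}\varepsilon_j$. For $|\alpha|=k-1$, the derivative $\partial^\alpha p_j$ is constant, so the tangential gradient of $\partial^\alpha v$ is $O(\kappa_j)$ in $L^2(A)$. The annulus $A$ is connected because $n\ge2$. Poincar\'e's inequality and descending induction on $|\alpha|$ give
\begin{equation}\label{poinc}
\sum_{|\alpha|<k}\|\partial^\alpha v\|_{H^1(A)}\lesssim\kappa_j .
\end{equation}

Next consider
\[G=P_\rho v=-\rho\,(Pp_j)(\rho x).\]
If $k-1\le|\alpha|\le3k$, the bound on the coefficients of $p_j$ gives
\[\sup_A|\partial^\alpha G|\lesssim\rho^{1+|\alpha|-n/2}\varepsilon_j\le\kappa_j .\]
If $|\alpha|\le k-2$, then \eqref{poinc} gives $\|\partial^\alpha G\|_{L^2(A)}\lesssim\kappa_j$. Descending induction and the mean value theorem on $A$ turn this into $\sup_A|\partial^\alpha G|\lesssim\kappa_j$.

We can now apply Lemma \ref{local} to $v$ and $P_\rho$. Dilations are translations in $y$, which commute with $\Pi$ and preserve $\|\cdot\|_{a,b}$. We obtain $\|\chi_j(f-\Pi p_j)\|_{2k,-k}\lesssim\kappa_j$, and so
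\begin{equation}\label{dyk}
\sum_{j\ge0}e^{j(2k-n)}\|\chi_j(f-\Pi p_j)\|^2_{2k,-k}\lesssim\|\psi\|^2_{H^k(\Sigma)} .
\end{equation}

\noindent{\bf Step 3. Interpolation.} Let $\pi_j$ be the orthogonal projection onto $\cT=\bigoplus_{d<k}\cT_d$ in $L^2(\chi_j^2\,\d y\,\d\omega)$. The space $\cT$ is finite-dimensional and invariant under translations in $y$. Therefore, uniformly in $j$,
\[\|\chi_j\pi_jF\|_{2k,-k}\lesssim\|\chi_j\pi_jF\|_{0,0}\le\|\chi_jF\|_{2k,-k} .\]
Taking $F=f-\Pi p_j$, we see that \eqref{dyk} remains true with $\Pi p_j$ replaced by $\tau_j=\pi_jf$, which depends linearly on $\psi$.

Choose $\beta\in C_0^\infty(C_\epsilon\setminus\{0\})$ equal to $1-\theta_0$ on $C$. We claim that
\begin{equation}\label{dys}
\|\beta f\|^2_{2s,-s}+\sum_{j\ge0}e^{j(2s-n)}\|\chi_j(f-\tau_j)\|^2_{2s,-s}\lesssim\|\psi\|^2_{H^s(\Sigma)} .
\end{equation}
With $0$ in place of $s$, this follows from \eqref{jets}. With $k$ in place of $s$, it follows from \eqref{dyk}, Lemma \ref{local} and \eqref{jets}. Both cases extend to non-smooth solutions by density. The left-hand side is the square of a weighted $\ell^2(H^{2s,-s})$ norm of a linear function of $\psi$. So \eqref{dys} follows by complex interpolation.

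\medskip
\noindent{\bf Step 4. The expansion at the vertex.} Normalize $\|\psi\|_{H^s(\Sigma)}=1$ and put $\sigma=s-n/2$. Write $\tau_j=\sum_{d<k}\tau_{j,d}$ with $\tau_{j,d}\in\cT_d$. On $C$,
\begin{equation}\label{dec}
f=\beta f+\sum_{j\ge0}\chi_j(f-\tau_j)+\sum_{d<k}f_d,\qquad f_d=\sum_{j\ge0}\chi_j\tau_{j,d} .
\end{equation}
By \eqref{dys} and Lemma \ref{spaces}, the first two terms are bounded in $\cZ^s$.

Elements of $\cT$ are polynomials in $r$, and $\chi_0\chi_1\not\equiv0$. So $\|\chi_0\chi_1\tau\|_{0,0}$ is a norm on $\cT$. By translation,
\[\|\chi_j\chi_{j+1}(\tau_{j+1}-\tau_j)\|^2_{0,0}\simeq\sum_de^{-2jd}|\tau_{j+1,d}-\tau_{j,d}|^2 .\]
Write $\tau_{j+1}-\tau_j=(f-\tau_j)-(f-\tau_{j+1})$ and use \eqref{dys}. For each $d$ we obtain
\begin{equation}\label{diff}
|\tau_{0,d}|^2+\sum_{j\ge0}e^{2j(\sigma-d)}|\tau_{j+1,d}-\tau_{j,d}|^2\lesssim1 .
\end{equation}
Also $\|\chi_j\tau\|_{2s,-s}\simeq e^{-jd}|\tau|$ for $\tau\in\cT_d$. There are three cases.
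\begin{itemize}
\item If $d>\sigma$, we sum the differences from $j=0$. Young's inequality for sequences and \eqref{diff} give $\sum_je^{2j(\sigma-d)}|\tau_{j,d}|^2\lesssim1$. So $f_d$ is bounded in $\cZ^s$.
\item If $d<\sigma$, then $\tau_{j,d}$ has a limit $\tau_{\infty,d}$. Summing the differences from infinity gives
\[|\tau_{\infty,d}|^2+\sum_{j\geq 0}e^{2j(\sigma-d)}|\tau_{j,d}-\tau_{\infty,d}|^2\lesssim1 .\]
So $f_d-\tau_{\infty,d}=-\beta\tau_{\infty,d}+\sum_{j\geq0}\chi_j(\tau_{j,d}-\tau_{\infty,d})$ is bounded in $\cZ^s$, and $f_d$ is bounded in $\cZ^s\oplus\cT_d$.
\item If $d=\sigma$, put $a(y)=\sum_{j\ge0}\chi_j(y)\tau_{j,d}$. By \eqref{diff}, $a(0)$ is bounded and every derivative of $a$ of positive order is bounded in $L^2(\R)$. So $f_d$ is bounded in $\cL^s$.
\end{itemize}
Thus \eqref{dec} gives $\|f\|_{\cX^s}\lesssim\|\psi\|_{H^s(\Sigma)}$. Taking the infimum over the extensions of the Cauchy data completes the proof of Theorem \ref{T2}. \qed

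\appendix

\section{Solving the constraints}\label{AppC}

\begin{proof}[Proof of Proposition \ref{constraint}]
Put $\sigma=k-n/2$. Let $G(r,\omega)$ solve $2\partial_rG+QG=0$ with $G(0,\omega)=1$. It is invertible and smooth up to $r=0$, and Lemma \ref{K} gives
\[ r\cK=G\,(2\partial_y+n-1)\,G^{-1}.\]
Conjugated by $r^\sigma$, the middle factor is the Fourier multiplier $2i\lambda+2k-1$. It is therefore an isomorphism from $r^\sigma H^{a,b+1}$ onto $r^\sigma H^{a,b}$.

Put $h=Lf$. By Lemma \ref{spaces}, $r\cD h\in(r^\sigma H^{2k-1,-k})|_C$. So the equation $\cK\Phi=\cD h$ has a solution $\Phi\in(r^\sigma H^{2k-1,1-k})|_C$ with the required bound. Since $Lh=0$,
\[\cK L\Phi=L\cK\Phi=L\cD h=\cK h .\]
The solutions of the homogeneous equation are $r^{-(n-1)/2}G\,c(\omega)$, and only the zero solution lies in $r^\sigma L^2(\d y\,\d\omega)$. Hence $L\Phi=h$, that is, $\Pi\Phi=f$. It follows that $L\cD\Phi=\cK\Phi-\cD h=0$.

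Finally, $\Phi\in(r^{1-n/2}H^{1,0})|_C$. This says that $\Phi/r$ and the gradient of $\Phi$ away from the vertex are in $L^2(\d x')$. Cutting off near $r=0$ and passing to the limit shows that $\Phi\in H^1(C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formal}]
The algebraic step is the Fischer decomposition of Clifford analysis \cite{DSS}, and we include its proof. Put $P_0=\gamma^a(0)\partial_a$ and $\underline x=x^a\gamma_a$. On homogeneous polynomials of degree $d$,
\[ P_0\,\underline x+\underline x\,P_0=2d+n+1 .\]
Let $T_d$ be the restriction of $P_0\,\underline x$ to these polynomials. The non-zero eigenvalues of $\underline x\,P_0$ in degree $d$ are eigenvalues of $T_{d-1}$. By induction, the spectrum of $T_d$ is contained in $(0,2d+n+1]$. So $T_d$ is invertible.

The operator $(P-P_0)\underline x$ raises the order of vanishing at $0$. Solving degree by degree, we find a polynomial $q$ such that $\phi_1=\phi+\underline x\,q$ satisfies $P\phi_1=O(|x|^K)$. On the cone $\underline x=rL$, so $\Pi\phi_1=\Pi\phi$.

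Let $\psi$ be a smooth solution whose Cauchy data on the slice through $p_0$ are compactly supported and agree with $\phi_1$ near $p_0$. Then $\psi-\phi_1$ vanishes on this slice near $p_0$, and $P(\psi-\phi_1)=O(|x|^K)$. The slice is non-characteristic. Induction on the number of time derivatives shows that all derivatives of $\psi-\phi_1$ of order at most $K$ vanish at $p_0$.
\end{proof}

\section{The anisotropic spaces}\label{AppS}

We denote by $Z$ the rotation fields $\omega_i\partial_j-\omega_j\partial_i$, $i<j$, of $\Sp$. They commute with $\Delta_\omega$, and $\sum Z^2=\Delta_\omega$. A function that is smooth in $(r,\omega)$ up to $r=0$ has all its derivatives in $(y,\omega)$ bounded. Coefficients defined only near $\overline C$ are extended by means of a cut-off.

\begin{lemma}\label{spaces}
Let $a,b,\sigma\in\R$.
\begin{enumerate}
\item We have $\|F\|^2_{a+1,b}=\|F\|^2_{a,b}+\|\partial_yF\|^2_{a,b}+\sum\|ZF\|^2_{a,b}$ and $\|\partial_yF\|_{a,b-1}\le\|F\|_{a,b}$. Multiplication by a function with all derivatives bounded is a bounded operator on $H^{a,b}$.
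\item We have $\|r^{-\sigma}F\|^2_{a,b}\simeq\sum_{j\in\Z}e^{2j\sigma}\|\chi_jF\|^2_{a,b}$. If each $F_j$ is supported in $|y+j|\le2$, then $\|r^{-\sigma}\sum_jF_j\|^2_{a,b}\lesssim\sum_je^{2j\sigma}\|F_j\|^2_{a,b}$.
\item The spaces $\cW^s$, $s\geq0$, form a complex interpolation scale.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The first two assertions follow from Plancherel's theorem. Multipliers are bounded on $H^{0,b}=L^2(\Sp;H^b(\R))$. The first identity extends this to positive integers $a$. Interpolation and duality give all real $a$.

2. On each eigenspace of $\Delta_\omega$, the norm is given by a weight $w(\lambda)$ in the variable dual to $y$. It satisfies $w(\lambda)\lesssim(1+|\lambda-\mu|)^{|a|+|b|}w(\mu)$, uniformly in the eigenspace. Plancherel's theorem in $c$ gives, on this eigenspace,
\[\int_\R\|\chi(\cdot-c)F\|^2_{a,b}\,\d c\simeq\iint|\hat\chi(\lambda-\mu)|^2\,w(\lambda)^2\,|\hat F(\mu)|^2\,\d\lambda\,\d\mu\simeq\|F\|^2_{a,b} .\]
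The same holds for any non-zero test function in place of $\chi$. By part 1, $\|\chi(\cdot-c)F\|_{a,b}$ is controlled by the norms $\|\chi_jF\|_{a,b}$ with $|j+c|\le2$. Conversely, $\|\chi_jF\|_{a,b}\lesssim\|\tilde\chi(\cdot-c)F\|_{a,b}$ for $|j+c|\le1$, if $\tilde\chi$ is a test function equal to $1$ on $[-2,2]$. This proves the equivalence for $\sigma=0$. The general case follows because $(e^jr)^{\pm\sigma}$ is uniformly smooth near the support of $\chi_j$. The second assertion follows from the first by bounded overlap.

3. By part 2, the maps $F\mapsto(\chi_jF)_j$ and $(F_j)_j\mapsto\sum_j\tilde\chi_jF_j$ exhibit $\cW^s$ as a retract of a weighted space $\ell^2(H^{2s,-s})$. Here $\tilde\chi_j=\chi_{j-1}+\chi_j+\chi_{j+1}$. These weighted spaces are defined by the powers of a single positive self-adjoint operator, so they form an interpolation scale \cite{BL}.
\end{proof}

\begin{lemma}\label{elliptic}
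Let $a\ge1$ and $b$ be integers. Let $\cE$ be a first order operator, defined near a compact subset $K$ of the cylinder, which differentiates only in $\omega$. Assume that its symbol is injective on $T^*\Sp\setminus0$ at the points of $K$. For smooth $F$ supported in $K$,
\[\|F\|_{a+1,b}\lesssim\|\cE F\|_{a,b}+\|\partial_yF\|_{a,b}+\|F\|_{a,b} .\]
The constant is uniform over smooth compact families of such operators.
\end{lemma}

\begin{proof}
Multiply $\cE$ by a cut-off equal to $1$ near $K$, and append the components $\kappa Z$, where $\kappa$ vanishes on $K$ and equals $1$ outside a small neighbourhood of $K$. This does not change the norm of $\cE F$. We obtain a smooth family $\cE_y$ of operators on $\Sp$ with injective symbols, constant for large $|y|$.

By elliptic regularity on $\Sp$, the operators $(1+\cE_y^*\cE_y)^{-1}$ are bounded from $H^{a-1}(\Sp)$ to $H^{a+1}(\Sp)$, uniformly in $y$, and so are all their $y$-derivatives. By the Leibniz rule and duality, they map $H^b(\R;H^{a-1}(\Sp))$ to $H^b(\R;H^{a+1}(\Sp))$. Writing $F=(1+\cE^*\cE)^{-1}(F+\cE^*\cE F)$, we get
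\[\|F\|_{H^b(\R;H^{a+1}(\Sp))}\lesssim\|F\|_{a,b}+\|\cE F\|_{a,b} .\]
To conclude, Plancherel's theorem gives $\|F\|_{a+1,b}\lesssim\|F\|_{H^b(\R;H^{a+1}(\Sp))}+\|\partial_yF\|_{a,b}$.
\end{proof}

\end{document}
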